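\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\D{\mathscr D}
\def\DO{\mathcal D}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\W{\mathcal W}
\def\E{\mathcal E}
\def\wh{\widehat}
\def\ol{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[One formula for all point interactions]
{One-dimensional point interactions as pseudo potentials: A proof by a single formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dias, Jorge and Prata showed that every point interaction on the line is the sum of $-D_x^2$ and a boundary pseudo potential built from an intrinsic product of Schwartz distributions. We give a short, self-contained proof of this theorem and of the domain formula on which it rests. The self-adjoint operators are obtained all at once, as $-D_x^2+(1+U)\wh X$, where $\wh X$ is a fixed pseudo potential and $U$ runs over the unitary $2\times2$ matrices. We also reduce their classification of the self-adjoint $\delta$ and $\delta'$ potentials to one determinant.
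\end{abstract}

\maketitle

\section{Introduction}

Let $\wh H_0=-D_x^2:\L^2(\RE)\to\D'(\RE)$ be taken in the sense of distributions, and let $\wh S$ be the operator in $\L^2(\RE)$ that it defines on $\D(\RE\setminus\{0\})$. A point interaction at the origin is a self-adjoint (s.a.) extension $\wh L$ of $\wh S$ \cite{AGHH,AK}. One would like to write it as
\begin{equation}\label{sum}
\wh L=\wh H_0+\wh B ,
\end{equation}
with $\wh B$ concentrated at the origin, and with the domain determined only by the requirement that the sum take values in $\L^2$.

The functions in that domain may jump at the origin, so their products with $\delta$ and $\delta'$ need a definition. Kurasov \cite{Kurasov} used distributions on discontinuous test functions. The resulting boundary conditions express the jumps of $\psi$ and $\psi'$ through their mean values and a Hermitian matrix (see also \cite{AN}), and they miss some s.a.\ extensions \cite[Section 2]{BN}, \cite[Section 7]{Lange}. Additive representations of s.a.\ extensions are studied abstractly in \cite{Posilicano}, for confined systems in \cite{DPP}, and by another distributional method in \cite{CLMM}.

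Dias, Jorge and Prata \cite{DJP} work with Schwartz distributions and the product introduced in \cite{DP}. Their main result has a direct and an inverse part. The direct part gives the action and the maximal domain of $\wh H_0+\wh B$ for an arbitrary boundary operator $\wh B$ \cite[Theorem 4.3]{DJP}. The inverse part states that every restriction of $\wh S^*$ by two linear boundary conditions, and hence every $\wh L$, has the form \eqref{sum} with $\wh B$ a boundary pseudo potential \cite[Corollary 5.2 and Theorem 5.3]{DJP}. Their argument quotes a regularity theorem on half-lines, the description of $\wh S^*$ and the classification of s.a.\ boundary conditions. It then treats separating and interacting conditions in turn. In \cite{DJP2} they extend the construction to higher order, using a modified derivative.

Our aim is to prove both parts without these quoted results and without distinguishing cases. We read the inclusion $\wh H_0+\wh B\subseteq\wh S^*$ directly from the definition of the adjoint. The singular term of $\wh S^*=\wh H_0+\wh J$ then splits into two pseudo potentials such that
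$$
\wh J=\wh X+\wh Y ,\qquad \im\,(\wh S^*\psi,\psi)=|\wh X\psi|^2-|\wh Y\psi|^2 .
$$
By the second identity, $\wh Y=U\wh X$ on the domain of $\wh L$, for some unitary $U$. Substituting this in the first gives the representation
\begin{equation}\label{formula}
\wh L=\wh H_0+(1+U)\wh X .
\end{equation}

The ingredients are classical. The description of s.a.\ extensions by unitary maps between boundary values belongs to the theory of boundary triples \cite{GG}. It is written in terms of jumps and means, next to the jump formula for $D_x^2$, in \cite[Section 2]{BN}. The device of adding to $\wh J$ an operator whose kernel is the desired domain comes from \cite{DJP}. What we add is the shorter route through these facts, the uniform choice \eqref{formula}, and the argument of section 5.

Section 2 computes the few products that are needed. The direct part is proved in section 3 and the inverse part in section 4. Section 5 is a supplement, not used in the main proof. It gives a short derivation of \cite[Theorems 6.2 and 6.4]{DJP}, which decide when a potential without derivative operators suffices.

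\bigskip

\noindent\textbf{Notation}. Inner products are linear in the first argument. We put $\W=\H^2(\RE_-)\oplus\H^2(\RE_+)$, where $\H^2$ is the Sobolev space. For $\psi\in\W$, primes denote derivatives on $\RE\setminus\{0\}$, while $D_x$ is the derivative in $\D'(\RE)$. The \emph{boundary values} of $\psi$ are $u_\pm=\psi(0^\pm)$ and $p_\pm=\psi'(0^\pm)$; they can be prescribed arbitrarily. Jumps and means are written
$$
[f]=f(0^+)-f(0^-),\qquad \{f\}=\tfrac12\big(f(0^+)+f(0^-)\big).
$$
Finally, $\E$ is the span of $\delta$ and $\delta'$, with the inner product $(\,,\,)_\E$ and norm $|\cdot|$ for which these two distributions are orthonormal.

\section{Products with the Dirac delta and its derivative}

The product of \cite{DP} is $F*G=\lim_{\epsilon\downarrow0}F(x)\cdot G(x+\epsilon)$. The shift separates the singularities of the factors, so that $\cdot$ is locally the usual product of a distribution by a function. The shifting deltas of \cite{DJP} are
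$$
\wh\delta^{(j)}_+F=\delta^{(j)}*F,\qquad \wh\delta^{(j)}_-F=F*\delta^{(j)},\qquad j=0,1 .
$$
For $\psi\in\W$ we have $\delta\cdot\psi(x+\epsilon)=\psi(\epsilon)\delta$, $\delta\cdot(D_x\psi)(x+\epsilon)=\psi'(\epsilon)\delta$ and $\delta'\cdot\psi(x+\epsilon)=\psi(\epsilon)\delta'-\psi'(\epsilon)\delta$. In the opposite order the same values are taken at $-\epsilon$. Letting $\epsilon\downarrow0$ gives
\begin{equation}\label{products}
\wh\delta_\pm\psi=u_\pm\delta,\qquad \wh\delta_\pm D_x\psi=p_\pm\delta,\qquad \wh\delta'_\pm\psi=u_\pm\delta'-p_\pm\delta .
\end{equation}

We use three classes of operators from \cite{DJP}, all located at the origin. A \emph{boundary operator} is a linear map $\wh B:\DO(\wh B)\subseteq\D'\to\D'$ whose values are supported in $\{0\}$. A \emph{boundary potential} is a complex linear combination of $\wh\delta_\pm$ and $\wh\delta'_\pm$. A \emph{pseudo potential} is an operator
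$$
\wh B_1+\wh B_2D_x+D_x\wh B_3D_x ,
$$
where $\wh B_1$ is a boundary potential and $\wh B_2,\wh B_3$ are combinations of $\wh\delta_\pm$. Pseudo potentials are boundary operators whose domains contain $\W$.

By \eqref{products}, the operators $\wh\delta_\pm$, $\wh\delta_\pm D_x$, $\wh\delta'_\pm+\wh\delta_\pm D_x$ and $D_x\wh\delta_\pm D_x$ send $\psi$ to $u_\pm\delta$, $p_\pm\delta$, $u_\pm\delta'$ and $p_\pm\delta'$. Therefore \emph{every linear map from the boundary values to $\E$ is given by a pseudo potential}, and we shall specify pseudo potentials in this way. Nothing else about the product will be used.

\section{Boundary operators: Action and domain}

The operator $\wh H_0+\wh B$ is always taken on its maximal domain
$$
\DO_{\max}(\wh H_0+\wh B)=\big\{\psi\in\L^2\cap\DO(\wh B):\ \wh H_0\psi+\wh B\psi\in\L^2\big\}.
$$
For $\psi,\phi\in\L^2$, the definition of the adjoint says that
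\begin{equation}\label{adjoint}
\psi\in\DO(\wh S^*)\ \text{ and }\ \wh S^*\psi=\phi
\quad\Longleftrightarrow\quad
\wh H_0\psi=\phi\ \text{ on }\RE\setminus\{0\}.
\end{equation}
For $\psi,\phi\in\W$, integration by parts on the two half-lines gives
\begin{equation}\label{green}
(-\psi'',\phi)-(\psi,-\phi'')=[\psi'\ol\phi-\psi\ol\phi{}'] .
\end{equation}

\begin{lemma}\label{lem}
The domain of $\wh S^*$ is $\W$, and on this space
$$
\wh S^*\psi=-\psi''=\wh H_0\psi+\wh J\psi,\qquad\text{where}\quad \wh J\psi=[\psi']\delta+[\psi]\delta' .
$$
\end{lemma}

\begin{proof}
By \eqref{adjoint}, $\wh S^*\psi=-\psi''$ for every $\psi\in\W$. The second equality is \eqref{green} with $\phi\in\D(\RE)$.

Now let $\psi\in\DO(\wh S^*)$. Dividing the Fourier transform of $\psi+\wh S^*\psi$ by $1+k^2$, we obtain $g\in\H^2(\RE)$ with $g-g''=\psi+\wh S^*\psi$. On each half-line, $\psi-g$ is a square integrable solution of $y''=y$, hence a multiple of $e^{-|x|}$. Thus $\psi\in\W$.
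\end{proof}

\begin{theorem}\label{direct}
For every boundary operator $\wh B$, the operator $\wh H_0+\wh B$ is the restriction of $\wh S^*$ to
$$
\big\{\psi\in\W\cap\DO(\wh B):\ \wh B\psi=\wh J\psi\big\}.
$$
\end{theorem}

\begin{proof}
Since $\wh B\psi$ vanishes away from the origin, \eqref{adjoint} gives $\wh H_0+\wh B\subseteq\wh S^*$. For $\psi\in\W\cap\DO(\wh B)$, Lemma \ref{lem} gives
$$
(\wh H_0+\wh B)\psi=\wh S^*\psi+(\wh B\psi-\wh J\psi).
$$
The last term is supported in $\{0\}$, so it belongs to $\L^2$ only when it is zero.
\end{proof}

This is \cite[Theorem 4.3]{DJP}. Indeed, by \eqref{products}, $\wh J=2(\wh\delta_+-\wh\delta_-)D_x+\wh\delta'_+-\wh\delta'_-$ on $\W$, so $\wh B-\wh J$ is the operator called $\wh F$ there. The choice $\wh B=\wh J$ gives \cite[Theorem 4.2]{DJP}. If the origin is replaced by a finite set, both proofs remain valid with the jump terms summed over its points. In the lemma, $\psi-g$ is then a combination of $e^{x}$ and $e^{-x}$ on each bounded complementary interval.

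\section{Schr\"odinger operators with point interactions}

Define the pseudo potentials
$$
\wh M\psi=\{\psi\}\delta-\{\psi'\}\delta',\qquad
\wh X=\tfrac12(\wh J+i\wh M),\qquad \wh Y=\tfrac12(\wh J-i\wh M).
$$
Passing from the boundary values to $(\wh X\psi,\wh Y\psi)$ is an invertible linear change of coordinates, so this pair takes every value in $\E\times\E$. From \eqref{green} and the rule $[fg]=[f]\{g\}+\{f\}[g]$ we get
\begin{equation}\label{flux}
\im\,(\wh S^*\psi,\psi)=\im\,[\psi'\ol\psi]=\im\,(\wh J\psi,\wh M\psi)_\E=|\wh X\psi|^2-|\wh Y\psi|^2 .
\end{equation}

\begin{theorem}\label{inverse}
(1) Let $f_1,f_2$ be linear functions of the boundary values. The restriction of $\wh S^*$ by the conditions $f_1=f_2=0$ equals $\wh H_0+\wh B$, where $\wh B$ is the pseudo potential $\wh B\psi=\wh J\psi+f_1\delta+f_2\delta'$.

(2) The s.a.\ extensions of $\wh S$ are exactly the operators
$$
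\wh L_U=\wh H_0+(1+U)\wh X,\qquad U \text{ unitary on }\E ,
$$
and each of them occurs for only one $U$.
\end{theorem}

\begin{proof}
(1) The equation $\wh B\psi=\wh J\psi$ of Theorem \ref{direct} reads $f_1=f_2=0$.

(2) As $\wh J=\wh X+\wh Y$, the same theorem shows that $\wh L_U$ is the restriction of $\wh S^*$ by the condition $\wh Y\psi=U\wh X\psi$. On its domain the pairs $(\wh X\psi,\wh Y\psi)$ fill the graph of $U$, so $\wh L_U$ determines $U$.

Since $\wh S\subseteq\wh L_U$, we have $\wh L_U^*\subseteq\wh S^*$. Polarizing \eqref{flux}, we find for $\psi\in\DO(\wh L_U)$ and $\phi\in\W$ that
$$
(\wh L_U\psi,\phi)-(\psi,\wh S^*\phi)=2i\,\big(\wh X\psi,\ \wh X\phi-U^{-1}\wh Y\phi\big)_\E .
$$
This vanishes for all such $\psi$ exactly when $\phi\in\DO(\wh L_U)$. Hence $\wh L_U$ is s.a.

Conversely, let $\wh L$ be any symmetric restriction of $\wh S^*$. By \eqref{flux}, the assignment $\wh X\psi\mapsto\wh Y\psi$, $\psi\in\DO(\wh L)$, is a well-defined isometry on a subspace of $\E$. It extends to a unitary $U$ on $\E$, and then $\wh L\subseteq\wh L_U$. This applies to every s.a.\ extension $\wh L$ of $\wh S$, and for such an operator $\wh L_U=\wh L_U^*\subseteq\wh L^*=\wh L$.
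\end{proof}

This completes the proof of the main result of \cite{DJP}.

For example, $U=-1$ gives the free operator. The matrices $\mathrm{diag}(1,-1)$ and $\mathrm{diag}(-1,1)$ give Dirichlet and Neumann conditions on both sides. The interacting operators $\wh L^I_{(a,b,c)}$ of \cite{DJP} have the boundary conditions
\begin{equation}\label{theta}
\wh J\psi=\Theta\wh M\psi,\qquad
\Theta=2\begin{pmatrix}c&b\\ \ol b&-a\end{pmatrix},
\end{equation}
with $a,c\in\RE$, $b\in\CO$ and $(1+\ol b)(1-b)\neq ac$. They correspond to $U=(\Theta-i)(\Theta+i)^{-1}$. By Theorem \ref{direct} they also equal $\wh H_0+\Theta\wh M$, which is \cite[Corollary 5.6]{DJP}. The choice $U=1$ gives $u_+=-u_-$, $p_+=-p_-$. These conditions are neither separating nor of the form \eqref{theta}, so the single formula covers more than those two families together.

\section{The $\delta$ and $\delta'$ boundary potentials}

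We now consider $\wh H=\wh H_0+\wh B$ with
$$
\wh B=c_1\wh\delta_-+c_2\wh\delta_++b_1\wh\delta'_-+b_2\wh\delta'_+,\qquad c_1,c_2,b_1,b_2\in\CO .
$$
Introduce the vectors
$$
u=(u_-,u_+),\quad n=(-p_-,p_+),\quad k=(c_1,c_2),
$$
$$
v=(1-b_2,\,1+b_1),\qquad w=(1-b_1,\,1+b_2),
$$
and let a dot denote the bilinear product on $\CO^2$. By \eqref{products}, the equation $\wh B\psi=\wh J\psi$ for the domain of $\wh H$ reads
\begin{equation}\label{bc}
v_2u_-=v_1u_+,\qquad w\cdot n=k\cdot u .
\end{equation}

We write $\wh L^D$ for the Dirichlet operator, defined by $u=0$. For $b\in\CO$ and $c\in\RE$, let $\wh L_{b,c}$ be the restriction of $\wh S^*$ by
$$
(1+\ol b)u_-=(1-\ol b)u_+,\qquad (1+b)p_+-(1-b)p_-=c(u_-+u_+).
$$
For $b\neq\pm1$ this is $\wh L^I_{(0,b,c)}$. For $b=\pm1$ it has a Dirichlet condition on one side and a Robin or Neumann condition on the other. On its domain $u$ fills the line through $(1-\ol b,1+\ol b)$. This line determines $b$, and the second condition then determines $c$. So the operators $\wh L_{b,c}$ and $\wh L^D$ are all distinct.

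\begin{theorem}\label{potentials}
The operator $\wh H$ is s.a.\ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $b_2=\ol b_1$, and $\gamma=c_1(1-\ol b_1)+c_2(1+b_1)$ is real. Then $\wh H=\wh L_{b,c}$, where
$$
b=\frac{\re b_1}{\lambda},\qquad c=\frac{\gamma}{2|\lambda|^2},\qquad \lambda=1-i\im b_1 .
$$
\item[(ii)] $b_2=-b_1\neq\pm1$, and $c=\dfrac{c_1+c_2}{2(1-b_1)}$ is real. Then $\wh H=\wh L_{0,c}$.
\item[(iii)] $(b_1,b_2)=(1,-1)$ and $c_1+c_2\neq0$. Then $\wh H=\wh L^D$.
\end{itemize}
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{inverse}, a symmetric restriction of $\wh S^*$ lies in some $\wh L_U$, whose boundary values form a plane. Hence $\wh H$ is s.a.\ exactly when it is symmetric and the system \eqref{bc} has rank two. By \eqref{flux}, symmetry means that $n\cdot\ol u$ is real for every solution.

If $v=0$, the rank is at most one. If $w=0$, then $(b_1,b_2)=(1,-1)$ and \eqref{bc} becomes $u_-=u_+$, $(c_1+c_2)u_+=0$. This gives (iii).

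Let $v,w\neq0$. The rank is then two, and the solutions are described by
$$
u=tv,\qquad w\cdot n=t\,k\cdot v,\qquad t\in\CO .
$$
Take $t=1$. We may add to $n$ any complex multiple of a vector $n_0\neq0$ with $w\cdot n_0=0$. So symmetry forces $\ol v\cdot n_0=0$, that is, $\ol v=\kappa w$ for some $\kappa\in\CO$. In that case $n\cdot\ol u=|t|^2\kappa\,k\cdot v$ for every solution. Thus $\wh H$ is s.a.\ if and only if $\ol v=\kappa w$ with $\kappa\,k\cdot v$ real. Now
$$
\det(\ol v,w)=|b_1|^2-|b_2|^2+2i\im(b_1+b_2),
$$
which vanishes exactly when $b_2=\ol b_1$ or $b_2=-b_1$.

If $b_2=\ol b_1$, then $\ol v=w=\lambda(1-b,1+b)\neq0$. Hence $\kappa=1$, $k\cdot v=\gamma$ and $u_-+u_+=2\ol\lambda t$, which gives (i). If $b_2=-b_1$, then $v=(1+b_1)(1,1)$ and $w=(1-b_1)(1,1)$ are nonzero for $b_1\neq\pm1$. Here $\kappa\,k\cdot v=2|1+b_1|^2c$, and \eqref{bc} becomes $u_-=u_+$, $p_+-p_-=2cu_+$. This is (ii).
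\end{proof}

\begin{corollary}\label{converse}
The s.a.\ operators that admit a boundary potential, and all the potentials that represent them, are the following.
\begin{itemize}
\item[(1)] $\wh L^D$, with $(b_1,b_2)=(1,-1)$ and $c_1+c_2\neq0$.
\item[(2)] $\wh L_{0,c}$, with $b_2=-b_1\neq\pm1$ and $c_1+c_2=2c(1-b_1)$.
\item[(3)] $\wh L_{b,c}$ for $\re b\neq0$, with
$$
b_1=\ol b_2=\frac{|b|^2+i\im b}{\re b},\qquad
c_1(1-\ol b_1)+c_2(1+b_1)=\frac{2c|b|^2}{(\re b)^2}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
Cases (iii) and (ii) give (1) and (2). In case (i), write $b_1=x+iy$, so that $b=x/(1-iy)$. If $x=0$, we are also in case (ii). For $x\neq0$, the map $(x,y)\mapsto b$ is a bijection onto the set $\re b\neq0$, with inverse $x=|b|^2/\re b$, $y=\im b/\re b$. The equation for $c_1,c_2$ is $\gamma=2c|\lambda|^2$, and it has solutions because $v\neq0$.
\end{proof}

On the domain of $\wh L^I_{(a,b,c)}$ with $a\neq0$, the vector $u$ takes every value in $\CO^2$. The same is true for separating conditions when neither side is Dirichlet. These operators are therefore absent from the list. It follows that Theorem \ref{potentials} and Corollary \ref{converse} contain \cite[Theorem 6.2]{DJP}, as the case $b\neq\pm1$, and \cite[Theorem 6.4]{DJP}, as the cases $b=\pm1$ and $\wh L^D$.

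Finally, the term $D_x\wh B_3D_x$ cannot be omitted from the pseudo potentials \cite[Theorem 5.1]{DJP}. Without it, the coefficient of $\delta'$ in $(\wh B-\wh J)\psi$ depends only on $u$. Then either $u$ is confined to a line, or there is at most one boundary condition. Both alternatives exclude the Neumann operator.

\end{document}
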